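\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the classification of $\Lambda$-coalescent limits in a dormancy model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Each year, $N$ dormant individuals wake up at independent random times and found Yule families, and $N$ members of these families are sampled to survive the winter. Cordero, Gonz\'alez Casanova, Schweinsberg and Wilke-Berenguer determined which $\Lambda$-coalescents can describe the limiting genealogy. We give a short, self-contained proof of their theorem. Both implications come from one inequality for an urn with a geometric number of red balls. It shows that, for any choice of parameters, the probability that $k$ lineages share a family agrees with the corresponding rate of one of the admissible coalescents, up to a relative error of order $k^2/N$.
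\end{abstract}

{\small
{\it AMS 2020 subject classifications}: Primary 60J90; Secondary 60J80, 92D25

{\it Key words and phrases}: dormancy, $\Lambda$-coalescent, geometric distribution, sampling without replacement}

\section{Introduction}

Many organisms pass an unfavourable season as spores, seeds or eggs; see \cite{LJ} for the microbial case. When dormancy lasts for several generations, it delays the merging of ancestral lines, as in the seed bank models of \cite{KKL,BGKW}. Dormancy that lasts for a single season can have the opposite effect. Individuals do not all wake up together, and exponential growth turns a head start into a very large family. Wright and Vetsigian \cite{WV} observed heavy-tailed numbers of descendants in bacteria and traced them to this mechanism.

Large families lead to the $\Lambda$-coalescents of Pitman \cite{Pit} and Sagitov \cite{Sag}, in which many lineages can merge at once. M\"ohle and Sagitov \cite{MS} found the limiting genealogies of general exchangeable populations. Schweinsberg \cite{Sch} treated populations in which the survivors are sampled from i.i.d.\ heavy-tailed families, and Huillet and M\"ohle \cite{HM} studied sampling with replacement. Cordero, Gonz\'alez Casanova, Schweinsberg and Wilke-Berenguer \cite{CGSW} analysed a seasonal model close to that of \cite{WV}, and determined exactly which $\Lambda$-coalescents it can produce. The aim of this paper is to give a short proof of that classification, which is Theorem~1.4 of \cite{CGSW}. None of the results of \cite{CGSW} is used in the proof.

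\subsection{The seasonal model}

For each population size $N$, the model of \cite{CGSW} has as parameters a birth rate $\lambda_N$, two times $t_N\le T_N$, and a probability distribution on $[0,t_N]$. The years are independent, and each runs as follows.
\begin{itemize}
\item {\bf Spring}: The $N$ dormant individuals wake up at independent times $\tau_1,\dots,\tau_N\in[0,t_N]$ with the given distribution. On waking, each starts a Yule process of rate $\lambda_N$.
\item {\bf Summer}: The $N$ families keep growing from time $t_N$ to time $T_N$.
\item {\bf Winter}: A uniform sample of size $N$, taken without replacement at time $T_N$, becomes the dormant population of the next year.
\end{itemize}
Given the wake-up times, the family sizes $X_1,\dots,X_N$ at time $T_N$ are independent and geometric:
\[
P(X_i=j\mid \tau_1,\dots,\tau_N)=p_i(1-p_i)^{j-1},\quad j\ge1,\qquad\text{where } p_i=e^{-\lambda_N(T_N-\tau_i)}.
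\]

Let $\cP_n$ be the set of partitions of $\{1,\dots,n\}$. For a random sample of $n\le N$ dormant individuals, let $\Psi_{n,N}(d)\in\cP_n$ group them according to their ancestors $d$ years earlier. A uniform sample of the survivors is also a uniform sample of the population at time $T_N$. Hence $\Psi_{n,N}$ is a Markov chain, started from the partition into singletons, with the following step. When there are $b$ blocks, generate new families, assign to the blocks $b$ individuals drawn without replacement, and merge the blocks whose individuals lie in the same family. For $2\le k\le N$, let $c_{k,N}$ be the probability that $k$ individuals drawn in this way all lie in one family.

For a finite measure $\Lambda$ on $[0,1]$, the transitions of the $\Lambda$-coalescent on $\cP_n$ are the mergers of a single group of blocks. Any given $k\ge2$ out of $b$ blocks merge at rate
\[
\lambda_{b,k}(\Lambda)=\int_{[0,1]}y^{k-2}(1-y)^{b-k}\,\Lambda(\dd y).
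\]
We say that $\Lambda$ \emph{arises} in the model if the parameters and a sequence $\rho_N>0$ can be chosen so that, as $N\to\infty$,
\begin{equation}\label{conv}
\big(\Psi_{n,N}(\lfloor\rho_Nt\rfloor)\big)_{t\ge0}\ \Rightarrow\ \text{the $\Lambda$-coalescent on $\cP_n$},\qquad\text{for every }n,
\end{equation}
in the Skorohod $J_1$ topology.

Section~\ref{s:result} states the classification and explains the idea of the proof. Section~\ref{s:prelim} contains two elementary preliminary lemmas, and Section~\ref{s:urn} the urn inequality. The proof is completed in Section~\ref{s:limits}.

\subsection{The set of limits}\label{s:result}

Let $\cM$ be the set of measures on $[0,1]$ of the form
\begin{equation}\label{form}
a_1\delta_0+a_2\delta_1+h(y)\,\dd y,\qquad
h(y)=\int_0^\infty\frac1\kappa\Big(\frac{y}{1-y}\Big)^2e^{-\frac{y}{\kappa(1-y)}}\,\eta(\dd\kappa),\quad 0<y<1,
\end{equation}
where $a_1,a_2\ge0$ and $\eta$ is a measure on $(0,\infty)$ with $\int(1\wedge\kappa^2)\,\eta(\dd\kappa)<\infty$.

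\begin{thm}[{\cite[Theorem 1.4]{CGSW}}]\label{main}
A finite measure $\Lambda$ on $[0,1]$ arises in the model if and only if $\Lambda\in\cM$.
\end{thm}

We will deduce the ``only if'' part from the following statement about a fixed population size.

\begin{prop}\label{finite}
For every $N\ge5$ and every choice of parameters, there is a measure $\Gamma_N\in\cM$ such that, for $2\le k\le N$,
\[
\Big(1-\frac{k(k+1)}{2(N-1)}\Big)\int y^{k-2}\,\Gamma_N(\dd y)\ \le\ c_{k,N}\ \le\ \int y^{k-2}\,\Gamma_N(\dd y).
\]
\end{prop}

The idea is as follows. Let $W$ be a standard exponential random variable. A geometric family with a small parameter $p$ has about $W/p$ members. If the other families have $s$ members in all, its share of the population is about $\kappa W/(1+\kappa W)$ with $\kappa\approx1/(ps)$. Theorem~\ref{main} says that the limits are the mixtures over $\kappa$ of such merger events, the extreme cases $\kappa=0$ and $\kappa=\infty$ included. Since the theorem allows every mixture, we do not need to know anything about the distribution of $s$. We simply condition on $s$, and its randomness becomes part of the mixing measure.

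Some comments on the proof and its sources are in order.
\begin{enumerate}
\item The proof in \cite{CGSW} first shows that the total population concentrates around a deterministic value. It then bounds hypergeometric deviations and the probability of two large families, in order to apply a tail criterion from \cite{Sag}. Finally it identifies the limit by a continuity theorem for Laplace transforms. Its construction uses separate asymptotics for the three terms of \eqref{form}. Here Lemma~\ref{urn} and the compactness of $[0,\infty]$ replace all of these steps.

\item The variable $\kappa W/(1+\kappa W)$, the reading of \eqref{form} as a mixture, and the use of rare early individuals in the construction are all due to \cite{CGSW}. Lemma~\ref{urn} turns sampling without replacement into independent thinning with a random parameter. This device was used by Lambert \cite{Lam} for populations of geometric size, and developed further by Johnston and Lambert \cite{JL}. Lemma~\ref{rates} is standard, compare \cite{MS}, and is proved for completeness.

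\item The proof gives slightly more than Theorem~\ref{main}. Each $\Lambda\in\cM$ arises on any prescribed time scale $\rho_N\to\infty$. Also, the ``only if'' part uses only that $(p_1,\dots,p_N)$ is exchangeable and drawn afresh each year. Thus no new measures $\Lambda$ arise if the wake-up times are correlated, for example through the weather of that spring.
\end{enumerate}

\section{Coalescence rates and mixtures}\label{s:prelim}

We first translate \eqref{conv} into statements about a single step of the chain.

\begin{lemma}\label{rates}
\begin{enumerate}
\item Let $\rho_N\to\infty$. Suppose that, for all $2\le k\le b$, a step from a state with $b$ blocks merges $k$ given blocks and no others with probability $(\lambda_{b,k}(\Lambda)+o(1))/\rho_N$, and merges two or more separate groups with probability $o(1/\rho_N)$. Then \eqref{conv} holds.
\item If \eqref{conv} holds and $\Lambda\ne0$, then $\rho_Nc_{k,N}\to\int y^{k-2}\,\Lambda(\dd y)$ for every $k\ge2$.
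\end{enumerate}
\end{lemma}

\begin{proof}
Fix a state with $b\ge2$ blocks. Let $r_N$ be the probability that the chain leaves it in one step, and let $r$ be the rate at which the $\Lambda$-coalescent leaves it. The rescaled chain stays there for a time $G_N/\rho_N$, where $G_N$ is geometric with parameter $r_N$ and independent of the next state.

In part 1 we have $\rho_Nr_N\to r$. If $\Lambda=0$, the holding times tend to infinity and we are done. Otherwise $r>0$, and the holding time and the next state converge jointly in law to those of the $\Lambda$-coalescent. There are at most $n-1$ jumps, so \eqref{conv} follows.

For part 2, take $n=b=k$. As $\cP_k$ is discrete, the time and the destination of the first jump are $J_1$-continuous at every path that jumps. Therefore $G_N/\rho_N$ converges to the exponential law of rate $r>0$, and $c_{k,N}/r_N\to\lambda_{k,k}(\Lambda)/r$. The exponential law has no atoms, so $r_N=P(G_N=1)\to0$. Together with $(1-r_N)^{\lfloor\rho_N\rfloor}\to e^{-r}$, this gives $\rho_Nr_N\to r$. Hence $\rho_Nc_{k,N}\to\lambda_{k,k}(\Lambda)$.
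\end{proof}

Next we describe $\cM$ as a set of mixtures over a compact space. For $0<\kappa<\infty$, put
\[
Y_\kappa=\frac{\kappa W}{1+\kappa W},\qquad m_k(\kappa)=E[Y_\kappa^k],\qquad
\Lambda_\kappa(\dd y)=\frac{y^2\,P(Y_\kappa\in\dd y)}{m_2(\kappa)}.
\]
Then $\Lambda_\kappa$ is a probability measure, and $\int y^{k-2}\,\Lambda_\kappa(\dd y)=m_k(\kappa)/m_2(\kappa)$. From $(1\wedge\kappa)Y_1\le Y_\kappa\le1\wedge(\kappa W)$ we get
\begin{equation}\label{mbounds}
m_2(1)\,(1\wedge\kappa^2)\le m_2(\kappa)\le2(1\wedge\kappa^2),\qquad m_3(\kappa)\le6\kappa^3.
\end{equation}
Set $\Lambda_0=\delta_0$ and $\Lambda_\infty=\delta_1$. For a finite measure $\pi$ on $[0,\infty]$, write $\Lambda^\pi=\int\Lambda_\kappa\,\pi(\dd\kappa)$.

\begin{lemma}\label{cone}
The set $\cM$ consists exactly of the measures $\Lambda^\pi$. The map $\pi\mapsto\Lambda^\pi$ is weakly continuous, and $\cM$ is weakly closed.
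\end{lemma}

\begin{proof}
Since $P(Y_\kappa>y)=e^{-y/(\kappa(1-y))}$, the integrand in \eqref{form} is the density of $m_2(\kappa)\Lambda_\kappa$. So the measure \eqref{form} is $\Lambda^\pi$ with $\pi=a_1\delta_0+a_2\delta_\infty+m_2\,\eta$. By \eqref{mbounds}, the condition on $\eta$ says precisely that $\pi$ is finite, and every finite $\pi$ has this form.

The map $\kappa\mapsto\Lambda_\kappa$ is weakly continuous on $(0,\infty]$ by bounded convergence. It is continuous at $0$ because the mean $m_3(\kappa)/m_2(\kappa)$ of $\Lambda_\kappa$ is $O(\kappa)$ there, by \eqref{mbounds}. Hence $\pi\mapsto\Lambda^\pi$ is weakly continuous. Finally, suppose $\Lambda^{\pi_j}\to\Lambda$ weakly. The measures $\pi_j$ and $\Lambda^{\pi_j}$ have the same total mass, so these masses are bounded. As $[0,\infty]$ is compact, a subsequence of $(\pi_j)$ has a weak limit $\pi$, and $\Lambda=\Lambda^\pi$.
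\end{proof}

\section{Sampling from a geometric family}\label{s:urn}

Consider an urn with $s\ge1$ white balls and $X$ red balls, where $X$ is geometric on $\{1,2,\dots\}$ with parameter $p\in(0,1)$. Draw the balls without replacement, and let $\phi_k(p,s)$ be the probability that at least $k$ red balls come before the first white one. The point of the next lemma is that its relative error does not depend on $p$.

\begin{lemma}\label{urn}
Let $q=1-p$ and $\kappa=q/(ps)$. For every $k\ge1$,
\[
\Big(1-\frac{k(k+1)}{2s}\Big)\,m_k(\kappa)\ \le\ q\,\phi_k(p,s)\ \le\ m_k(\kappa).
\]
\end{lemma}

\begin{proof}
Change the number of red balls to $G$, where $P(G=j)=pq^j$ for $j\ge0$. The event $\{G\ge1\}$ has probability $q$, and conditionally on it $G$ has the law of $X$. The probability of interest therefore becomes $q\,\phi_k(p,s)$.

Give the balls independent standard exponential clocks, and draw them in the order in which the clocks ring. The first white clock rings at time $W/s$, with $W$ standard exponential. Given $W$, each red clock independently rings earlier with probability $B=1-e^{-W/s}$. We can thus generate the red balls by independent trials with three outcomes: stop, with probability $p$; add a ball that precedes all white balls, with probability $qB$; or add a ball that does not. Ignoring outcomes of the third kind, we obtain the exact formula
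\[
q\,\phi_k(p,s)=E\Big[\Big(\frac{qB}{p+qB}\Big)^k\Big]=E[f(sB)],\qquad\text{where } f(w)=\Big(\frac{\kappa w}{1+\kappa w}\Big)^k.
\]

It remains to compare this with $m_k(\kappa)=E[f(W)]$. For $\theta\in[0,1]$ we have
\[
f(w)\ge f(\theta w)\ge\theta^kf(w)\ge\big(1-k(1-\theta)\big)f(w).
\]
Take $\theta=sB/W$, which satisfies $0\le1-\theta\le W/(2s)$. This gives
\[
0\le E[f(W)]-E[f(sB)]\le\frac{k}{2s}\,E[Wf(W)].
\]
Integration by parts and the bound $wf'(w)\le kf(w)$ yield
\[
E[Wf(W)]=E[f(W)+Wf'(W)]\le(k+1)\,m_k(\kappa),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Let $R=X_2+\dots+X_N$, so that $R\ge N-1$. Given $p_1$ and $R$, the variable $X_1$ is geometric with parameter $p_1$. Colour the first family red and all others white. The families are exchangeable and $X_1=1$ when $p_1=1$, so
\[
c_{k,N}=N\,E\big[\phi_k(p_1,R);\,p_1<1\big],\qquad 2\le k\le N.
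\]
Define a measure $\eta_N$ on $(0,\infty)$ by
\[
\eta_N(A)=N\,E\Big[\frac1{1-p_1};\ \frac{1-p_1}{p_1R}\in A\Big].
\]
Apply Lemma~\ref{urn} with $p=p_1$ and $s=R$, and take expectations. For $k=2$ and $N\ge5$ this gives $\frac14\int m_2\,\dd\eta_N\le c_{2,N}\le1$, so the measure $m_2\,\eta_N$ is finite. For general $k$ it gives
\[
\Big(1-\frac{k(k+1)}{2(N-1)}\Big)\int m_k\,\dd\eta_N\ \le\ c_{k,N}\ \le\ \int m_k\,\dd\eta_N.
\]
The measure $\Gamma_N=\Lambda^{m_2\eta_N}$ lies in $\cM$ by Lemma~\ref{cone}, and $\int y^{k-2}\,\Gamma_N(\dd y)=\int m_k\,\dd\eta_N$.
\end{proof}

\section{Identifying the limits}\label{s:limits}

We begin by realizing every member of $\cM$. In the construction, early waking is so rare that years with two early individuals can be neglected, and the other years with an early individual are described by the urn.

\begin{prop}\label{construct}
Let $\Lambda\in\cM$ and $\rho_N\to\infty$. Then the parameters of the model can be chosen so that \eqref{conv} holds.
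\end{prop}

\begin{proof}
Write $\Lambda=\Lambda^\pi$. We only need to specify the parameters for large $N$. Put $L_N=\rho_N^{1/5}$, and let $\pi_N$ be the image of $\pi$ under $\kappa\mapsto(\kappa\vee L_N^{-1})\wedge L_N$. Then $\pi_N\to\pi$ weakly. Let $s=N-1$ and $p_\kappa=1/(1+\kappa s)$, so that $(1-p_\kappa)/(p_\kappa s)=\kappa$.

Independently of the others, let each individual be \emph{early}, with a type in $\dd\kappa$, with probability
\[
\frac{1-p_\kappa}{N\rho_N\,m_2(\kappa)}\,\pi_N(\dd\kappa).
\]
By \eqref{mbounds}, the total mass $\omega_N$ of this measure satisfies $N\omega_N=O(L_N^2/\rho_N)=O(\rho_N^{-3/5})$. In particular, $\omega_N<1$ for large $N$. Take $\lambda_N=1$ and $t_N=T_N=\log(1+L_Ns)$. An early individual of type $\kappa$ wakes up at time $T_N-\log(1+\kappa s)$, so its family is geometric with parameter $p_\kappa$. Every other individual wakes up at time $T_N$ and has a family of size one.

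The probability that two or more individuals are early is at most $(N\omega_N)^2=o(1/\rho_N)$. If none is early, no blocks merge. If exactly one is early, at most one group of blocks merges. Suppose that this individual has type $\kappa$, and fix $2\le k\le b$. By inclusion--exclusion, the probability that $k$ given blocks out of $b$ fall in its family, and the others do not, is
\[
\psi_N(\kappa)=\sum_{j=0}^{b-k}(-1)^j\binom{b-k}{j}\phi_{k+j}(p_\kappa,s).
\]
Lemma~\ref{urn} and the bound $m_{k+j}\le m_2$ show that, uniformly in $\kappa$,
\[
\frac{(1-p_\kappa)\,\psi_N(\kappa)}{m_2(\kappa)}
=\sum_{j=0}^{b-k}(-1)^j\binom{b-k}{j}\frac{m_{k+j}(\kappa)}{m_2(\kappa)}+O(1/N)
=\lambda_{b,k}(\Lambda_\kappa)+O(1/N).
\]
We now sum over the $N$ choices of the early individual and integrate over its type. The probability that the $k$ given blocks merge and no others do, multiplied by $\rho_N$, equals
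\[
(1-\omega_N)^{N-1}\big(\lambda_{b,k}(\Lambda^{\pi_N})+O(1/N)\big)+o(1).
\]
This tends to $\lambda_{b,k}(\Lambda)$, since $N\omega_N\to0$ and $\Lambda^{\pi_N}\to\Lambda$ weakly by Lemma~\ref{cone}. Part 1 of Lemma~\ref{rates} now gives \eqref{conv}.
\end{proof}

The case $b=k=2$ shows that $\rho_Nc_{2,N}\to\Lambda([0,1])$ in this construction. When $\Lambda$ is a probability measure, the convergence therefore also holds on the customary time scale $1/c_{2,N}$.

\begin{proof}[Proof of Theorem \ref{main}]
Every $\Lambda\in\cM$ arises, by Proposition~\ref{construct}. Conversely, suppose that \eqref{conv} holds. The zero measure belongs to $\cM$, so we may assume $\Lambda\ne0$. Part 2 of Lemma~\ref{rates} and Proposition~\ref{finite} give
\[
\lim_{N\to\infty}\rho_N\int y^{k-2}\,\Gamma_N(\dd y)=\lim_{N\to\infty}\rho_Nc_{k,N}=\int y^{k-2}\,\Lambda(\dd y),\qquad k\ge2.
\]
Polynomials are dense in $C[0,1]$, so $\rho_N\Gamma_N\to\Lambda$ weakly. Each $\rho_N\Gamma_N$ belongs to $\cM$, and $\cM$ is closed by Lemma~\ref{cone}. Hence $\Lambda\in\cM$.
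\end{proof}

\end{document}
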